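\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A short proof for the BBE equation]{A short proof of quantitative global well-posedness and the incompressible Navier-Stokes-Fourier limit for the Boltzmann-Bose-Einstein equation}
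\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Jiang and Zhou showed that the diffusively scaled Boltzmann-Bose-Einstein (BBE) equation is globally well-posed in $H^2_xL^2$ near every equilibrium above the critical temperature, uniformly in the Knudsen number and with explicit constants. They also derived the incompressible Navier-Stokes-Fourier system from it. We give a short proof of both theorems. The macroscopic dissipation comes from one test function, after a Fourier transform in time and space. The solution comes from one global contraction, and the limit from a Cauchy estimate. The proof also enlarges the admissible set of data, bounds the higher norms linearly, and gives a rate of convergence that is uniform in time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent{\sl AMS Subject Classification (2020):} 35Q20, 82C40.

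\section{Introduction}

Nordheim \cite{No} and Uehling-Uhlenbeck \cite{UU} adapted the Boltzmann equation to gases that obey quantum statistics. For bosons, a collision becomes more likely when its outgoing states are already occupied. This adds cubic terms to the collision operator and makes the equilibria singular at a critical temperature. We study the gas above that temperature, in the regime where it behaves as an incompressible fluid.

\subsection{The quantum Boltzmann equation for bosons}
For hard spheres, in the diffusive scaling with Knudsen number $\epsilon>0$, the density $F(t,x,v)\ge0$ solves
\begin{equation}\label{BBE}
\partial_tF+\frac1\epsilon v\cdot\nabla_xF=\frac1{\epsilon^2}Q(F),\qquad t>0,\quad x,v\in\R^3,
\end{equation}
where
\[
Q(F)=\int_{\mathbb S^2\times\R^3}|v-v_*|\big[F'F'_*(1+F)(1+F_*)-FF_*(1+F')(1+F'_*)\big]\dd\sigma\dd v_* .
\]
Here $F_*,F',F'_*$ are the values of $F$ at $v_*$ and at
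\[
v'=\tfrac12(v+v_*)+\tfrac12|v-v_*|\sigma,\qquad v'_*=\tfrac12(v+v_*)-\tfrac12|v-v_*|\sigma .
\]

\subsection{Well-posedness of the BBE equation}
Much of the theory concerns spatially homogeneous solutions. Lu \cite{Lu} studied isotropic measure solutions, and Escobedo-Vel\'azquez \cite{EV} proved blow-up and condensation in finite time. Without isotropy, there are local solutions by Briant-Einav \cite{BE} and global ones at high temperature by Li-Lu \cite{LL}. For the inhomogeneous equation, Ouyang-Wu \cite{OW} constructed solutions near equilibrium and near vacuum. Yang-Zhou \cite{YZ} tracked the fugacity in the coercivity of the linearized operator without cutoff.

\subsection{Hydrodynamic limits}
The moment method of Bardos-Golse-Levermore \cite{BGL} leads formally from kinetic equations to the incompressible Navier-Stokes-Fourier (NSF) system. For strong solutions there are two main ways to justify it. One analyzes the spectrum of the linearized equation; see \cite{BU,GT,GL,CC} and, for fermions, \cite{JWZ}. The other combines uniform energy estimates with compactness, as Jiang-Xiong-Zhou \cite{JXZ} did for fermions. He-Jiang-Zhou \cite{HJZ} carried out the second approach for \eqref{BBE}. Their two theorems are the subject of this paper, and we know of no other proof of them.

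\subsection{Temperature and equilibria}
The equilibria above the critical temperature, and the associated multipliers, are
\[
\cM(v)=\frac1{\exp(\frac{|v|^2}{2T}+\lambda)-1},\qquad \cN=\sqrt{\cM(1+\cM)},\qquad \lambda,T>0 .
\]
We express all constants through
\[
z=e^{-\lambda},\qquad q=1-z,\qquad \gamma=zT^{3/2}.
\]
The critical temperature is approached as $q\to0$.

\subsection{Perturbation around equilibrium and main results}
Write $F=\cM+\epsilon\cN f$ and $\|f\|_{H^N_xL^2}^2=\sum_{|\alpha|\le N}\|\partial_x^\alpha f\|^2_{L^2_{x,v}}$. A \emph{solution} is a function $f\in L^\infty_{\rm loc}([0,\infty);H^2_xL^2)$ for which $F$ solves the Cauchy problem for \eqref{BBE} in the sense of distributions. Let $\mathbb P$ be the orthogonal projection of $L^2_v$ onto $\cN\,\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}$, and set
\[
\cD_{N,1}(f)=\|\nabla_x\mathbb Pf\|^2_{H^{N-1}_xL^2},\qquad
\cD_{N,2}(f)=\big\|(1+T^{-1/2}|v|)^{1/2}(f-\mathbb Pf)\big\|^2_{H^N_xL^2}.
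\]

\begin{thm}\label{main1}
There are universal constants $\delta_*,c_*>0$, and constants $C_N$ depending only on $N$, with the following property. Let $\epsilon,\lambda,T>0$ and $N\ge2$, and let $f_0\in H^N_xL^2$ satisfy
\begin{equation}\label{data}
\cM+\epsilon\cN f_0\ge0,\qquad \eta:=q^{-8}\Big(\gamma+\frac{\epsilon^2}\gamma\Big)\|f_0\|^2_{H^2_xL^2}\le\delta_* .
\end{equation}
Then there is exactly one global solution $f$ with datum $f_0$. It satisfies $\cM+\epsilon\cN f\ge0$ and
\begin{equation}\label{mainest}
\sup_{t\ge0}\|f\|^2_{H^N_xL^2}+c_*zT^2\int_0^\infty\Big(\frac{q^{7/2}}{\gamma^2+\epsilon^2}\cD_{N,1}(f)+\frac1{\epsilon^2}\cD_{N,2}(f)\Big)\dd t\le6e^{C_N\eta}\|f_0\|^2_{H^N_xL^2}.
\end{equation}
\end{thm}

\begin{rmk}\label{compare}
This contains \cite[Theorem 1.1]{HJZ}, with its sign condition read as in Remark \ref{sign}. That theorem assumes $\epsilon\le1$ and $\|f_0\|^2_{H^2_xL^2}\le\delta C_*$, where $\delta$ is small and $C_*=z^2q^{33/2}\min\{T^{3/2},T^{-3/2}\}$. Its estimate is
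\begin{equation}\label{their}
\sup_{t}\|f\|^2_{H^N_xL^2}+\frac{z^2q^{21/2}}{C\max\{T,T^{-2}\}}\int_0^\infty(\cD_{N,1}+\cD_{N,2})\dd t+\frac{zT^2}{C\epsilon^2}\int_0^\infty\cD_{N,2}\dd t\le O_N\|f_0\|^2_{H^N_xL^2},
\end{equation}
with $C$ large and universal, and $O_2=12$. For $N\ge3$ the factor $O_N$ is defined recursively. Keeping only the first term of the constant $Q_1$ in that definition gives $O_N\ge24\exp(C_N'\|f_0\|^2_{H^2_xL^2}/C_*)$, with $C_N'$ a large constant depending on $N$. Now for $\epsilon\le1$,
\[
\eta\le\frac{2\|f_0\|^2_{H^2_xL^2}}{C_*},\qquad \frac{zT^2}{\gamma^2+\epsilon^2}\ge\frac z{2\max\{T,T^{-2}\}} .
\]
So the smallness condition in \eqref{data} holds, and \eqref{mainest} implies \eqref{their} once $e^{C_2\delta_*}\le2$.
\end{rmk}

For the fluid limit, let $\cP$ be the Leray projection and put
\[
K_A=\frac{\int|v|^4\cN^2\dd v}{2T\int|v|^2\cN^2\dd v},\qquad K_\lambda=K_A-1,\qquad
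\psi_i=\frac{v_i}{\sqrt T}\cN\quad(i=1,2,3),\qquad\psi_4=\Big(\frac{|v|^2}{2T}-K_A\Big)\cN .
\]
For a solution $f^\epsilon$, let $u^\epsilon_1,u^\epsilon_2,u^\epsilon_3,\theta^\epsilon$ be the four moments $\int f^\epsilon\psi_i\dd v\big/\int\psi_i^2\dd v$.

\begin{thm}\label{main2}
Fix $\lambda,T>0$ and $N\ge2$. Let $(f_0^\epsilon)_{0<\epsilon\le1}$ satisfy \eqref{data} and be bounded in $H^N_xL^2$. Suppose that
\[
\mathbb Pf_0^\epsilon\to f_0=\Big(\rho_0+u_0\cdot\frac v{\sqrt T}+\theta_0\Big(\frac{|v|^2}{2T}-K_\lambda\Big)\Big)\cN\quad\text{in }L^2_{x,v}\text{ as }\epsilon\to0.
\]
Then there is a solution $(\rho,u,\theta)\in L^\infty(\R_+;H^N_x)\cap C(\R_+;H^{N-1}_x)$ of
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\rho+\theta=0,\qquad\nabla_x\cdot u=0,\\
&\partial_tu+T^{1/2}\cP\nabla_x\cdot(u\otimes u)=\frac{d_1}{zT}\Delta_xu,\qquad
\partial_t\theta+T^{1/2}u\cdot\nabla_x\theta=\frac{d_2}{zT}\Delta_x\theta,\\
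&u|_{t=0}=\cP u_0,\qquad\theta|_{t=0}=(K_\lambda\theta_0-\rho_0)/(K_\lambda+1),
\end{aligned}\right.
\end{equation}
with $d_1,d_2>0$ given by \eqref{coeff}, such that the solutions $f^\epsilon$ satisfy
\[
f^\epsilon\to\Big(\rho+u\cdot\frac v{\sqrt T}+\theta\Big(\frac{|v|^2}{2T}-K_\lambda\Big)\Big)\cN\quad\text{weakly-$*$ in }L^\infty(\R_+;H^N_xL^2).
\]
Moreover $(\cP u^\epsilon,\theta^\epsilon)\to(u,\theta)$ weakly-$*$ in $L^\infty(\R_+;H^N_x)$, and strongly in $H^{N-1}_x$ uniformly for $t\ge0$, with
\[
\sup_{t\ge0}\|(\cP u^\epsilon,\theta^\epsilon)-(u,\theta)\|_{L^2_x}\le C(\lambda,T)\big(\epsilon^{1/4}+\|\mathbb Pf_0^\epsilon-f_0\|_{L^2_{x,v}}\big).
\]
\end{thm}

\begin{rmk}
This contains \cite[Theorem 1.2]{HJZ}, where the two diffusion coefficients are called $\mu_{\lambda,T}$ and $\kappa_{\lambda,T}$. We need neither a subsequence nor the assumption $\rho_0+\theta_0=0$.
\end{rmk}

\begin{rmk}\label{sign}
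In \cite{HJZ} the sign condition is printed as $\cM+\cN f\ge0$, without $\epsilon$. As an assumption on the datum it implies ours when $\epsilon\le1$. As a conclusion it has to be read as $F\ge0$, because the printed inequality can fail. To see this, take $f^\epsilon_0=\phi(x)\cN\mathbf 1_{|v|^2<2K_AT}$ with $\phi\ge0$ small, smooth and nonzero. Then $\theta|_{t=0}$ in Theorem \ref{main2} is a negative multiple of $\phi$. But $\cM+\cN f^\epsilon\ge0$ would pass to the weak limit and, as $|v|\to\infty$, force $\theta\ge0$.
\end{rmk}

\subsection{Novelties of the proof}
The proof in \cite{HJZ} is shortened at four places.
\begin{itemize}
\item \emph{Macroscopic dissipation.} Following \cite{Ka,Guo,Du}, the authors of \cite{HJZ} derive thirteen moment equations, invert their Gram matrix and build three interaction functionals. We take the Fourier transform in $(t,x)$, as one does for averaging lemmas \cite{GLPS}. Transport then acts on macroscopic states as multiplication by an affine function of $v$. It is injective on them because a product of nonzero polynomials is nonzero, and one test function turns this into the estimate (Proposition \ref{linear}). Another approach to hypocoercivity through time-integrated estimates is in \cite{DHHM}.
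\item \emph{Nonlinear terms.} We bound the collision operator before expanding it around the equilibrium, so one lemma controls the linear, quadratic and cubic terms. One inequality for a Fourier weight replaces the case analysis over distributions of derivatives.
\item \emph{Construction.} One contraction on $[0,\infty)$ and one use of Gr\"onwall's lemma replace local existence, continuation and the induction on $N$. A single inequality gives both nonnegativity and uniqueness.
\item \emph{The limit.} Sound waves disperse, so their interactions need not be computed. The remaining moments form a Cauchy family, and no compactness theorem is needed.
\end{itemize}
One step does more than its counterpart in \cite{HJZ}. The last coefficient on the left of \eqref{their} contains no power of $q$, whereas the spectral gap proved there degenerates like $q^{5/2}$. To reach \eqref{their} as stated, we prove a gap that is uniform in $\lambda$, by using the classical gap at a dyadic sequence of temperatures. For the related isotropic wave kinetic equation, Escobedo-Menegaki \cite{EM} obtain a gap by a different argument.

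Several ideas are borrowed. The velocity scaling, the comparison with the classical Dirichlet form, and the use of a singular angular weight in the Cauchy-Schwarz inequality all appear in \cite{HJZ}. Nonlinear estimates in $L^1$ of the Fourier variable come from \cite{DLSS}. Cao-Carrapatoso \cite{CC} combine estimates at fixed frequency with a fixed point, uniformly in $\epsilon$. The moment equations and the identity \eqref{second} go back to \cite{BGL}. Strichartz estimates for sound waves were used by Desjardins-Grenier \cite{DG}; for acoustic dispersion in kinetic limits see \cite{GT,GL,BK}.

We use no result of \cite{HJZ}. Besides textbook analysis, we quote four classical facts, each stated where it is needed: the coercivity of the linearized hard sphere Boltzmann operator, Carleman's representation, Lions' existence theorem and, for Theorem \ref{main2} only, Strichartz's inequality.

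\subsection{Notations}\label{notations}\leavevmode

\noindent$\bullet$ Until Section \ref{limit}, the constants in $\lesssim$ and $\sim$, and those called $C$, are universal. The constant $C_N$ depends only on $N$. Both may change from line to line.

\noindent$\bullet$ We set $\nu=1+|v|$ and $|g|_s=\|\nu^sg\|_{L^2_v}$, and call the corresponding space $L^2_s$. Also $\la g,h\ra=\int g\bar h\dd v$.

\noindent$\bullet$ The space $\cI=\mathrm{span}\{1,v_1,v_2,v_3,|v|^2\}$ carries a fixed norm $\|\cdot\|$. We write $\rS(h)=h+h_*-h'-h'_*$ and $\mathrm dV=\mathrm d\sigma\dd v_*\dd v$.

\noindent$\bullet$ The unitary Fourier transform in $x$ is $\hat g$. For a weight $\omega(\xi)$,
\[
\|g\|_\omega=\big\|\omega|\hat g|_0\big\|_{L^2_\xi},\qquad
[g]_\omega=\big\|\omega\min\{1,|\xi|\}|\hat g|_{1/2}\big\|_{L^2_\xi},\qquad
\|g\|_{\omega,*}=\big\|\omega|\hat g|_{-1/2}\big\|_{L^2_\xi}.
\]
The subscript $N$ stands for $\omega_N=(\sum_{|\alpha|\le N}\xi^{2\alpha})^{1/2}$. Thus $\|g\|_N=\|g\|_{H^N_xL^2}$ and $\|\nabla_xg\|^2_{N-1}\le3[g]_N^2$.

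\subsection{Organization of this paper}
Section \ref{scaling} removes $T$ from the problem. Section \ref{operators} treats the collision operators. Global well-posedness is proved in Section \ref{global}, and the fluid limit in Section \ref{limit}.

\section{The scaled equation}\label{scaling}

Put
\[
\mu=e^{-|v|^2/2},\qquad w=(1-z\mu)^{-1},\qquad n=\mu^{1/2}w,\qquad M=z\mu^{1/2}n,
\]
so that $\cM(\sqrt Tv)=M(v)$ and $\cN(\sqrt Tv)=z^{1/2}n(v)$. Since $\max\{q,1-\mu\}\le1-z\mu\le q+1-\mu$,
\begin{equation}\label{weights}
1\le w\le q^{-1},\qquad w\sim\big(q+\min\{1,|v|^2\}\big)^{-1},\qquad|np|_{1/2}\lesssim q^{-1/4}\|p\|\quad(p\in\cI).
\end{equation}
Let $P$ be the orthogonal projection of $L^2_v$ onto $n\cI$, and let $g^\perp=g-Pg$. For $p\in\cI$ we have $\int_{|v|\ge1}\nu n^2|p|^2\dd v\lesssim\int\mu|p|^2\dd v\le|np|_0^2$. Hence
\begin{equation}\label{proj}
|Pg|_{1/2}\lesssim|g|_0 .
\end{equation}

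The quartic terms in $Q$ cancel. Using $\mu\mu_*=\mu'\mu'_*$ and the symmetry $\sigma\to-\sigma$, we find
\[
\sQ(a):=z^{-2}\mu^{-1/2}Q(z\mu^{1/2}a)=\sB(a,a)+z\sT(a,a,a)-a\sR(a),
\]
where
\begin{align*}
\sB(a,b)&=\int|v-v_*|\mu_*^{1/2}a'b'_*\dd\sigma\dd v_*,\qquad\qquad
\sR(a)=\int|v-v_*|\mu_*^{1/2}a_*\dd\sigma\dd v_*,\\
\sT(a,b,c)&=\int|v-v_*|\mu_*^{1/2}\Big[a'b'_*\big(\mu^{1/2}c+\mu_*^{1/2}c_*\big)-2ab_*(\mu^{1/2}c)'\Big]\dd\sigma\dd v_* .
\end{align*}
For arguments in $L^2$, the proof of Lemma \ref{multi} shows that these integrals converge absolutely for almost every $v$. As $\sQ(n)=0$, sorting terms by degree gives
\begin{equation}\label{expand}
w^{-1}\sQ(n+wg)=-Lg+\Gamma_2(g,g)+\Gamma_3(g,g,g),
\end{equation}
with $w\Gamma_3(g,h,k)=z\sT(wg,wh,wk)$ and
\[
w\Gamma_2(g,h)=\sB(wg,wh)-wg\sR(wh)+z\big[\sT(n,wg,wh)+\sT(wg,n,wh)+\sT(wg,wh,n)\big].
\]
The density in \eqref{expand} is $F=M+zng$. The first variation of $\log(F/(1+F))$ is $g/n$, and both products in the integrand of $Q(M)$ equal $z^2nn_*n'n'_*$. Therefore $Lg=\int|v-v_*|n_*n'n'_*\rS(g/n)\dd\sigma\dd v_*$, and the usual collision symmetries give
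\begin{equation}\label{form}
\la Lg,h\ra=\frac14\int|v-v_*|\,nn_*n'n'_*\,\rS(g/n)\overline{\rS(h/n)}\dd V .
\end{equation}
They also give $\int Q(F)p\dd v=0$ for $p\in\cI$. So $LP=0$, and $P$ annihilates each of the three terms on the right of \eqref{expand}.

Now rescale velocity, time and amplitude:
\begin{equation}\label{change}
\kappa=\epsilon/\gamma,\qquad f(t,x,\sqrt Tv)=z^{1/2}\gamma^{-1}g\big(t/(zT),x,v\big).
\end{equation}
The density becomes $z\mu^{1/2}a$ with $a=n+\kappa wg$, and the dilation of $v$ multiplies $Q$ by $T^2$. Thus \eqref{BBE} reads
\begin{equation}\label{eqa}
\partial_ta+\kappa^{-1}v\cdot\nabla_xa=\kappa^{-2}\sQ(a),
\end{equation}
or equivalently
\begin{equation}\label{eqg}
\partial_tg+\kappa^{-1}v\cdot\nabla_xg+\kappa^{-2}Lg=\kappa^{-1}\Gamma(g),\qquad\Gamma(g):=\Gamma_2(g,g)+\kappa\Gamma_3(g,g,g).
\end{equation}
The new Knudsen number $\kappa$ may be large. We set $\Lambda=q^{-7/4}(1+\kappa^2)^{1/2}$.

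\begin{thm}\label{scaled1}
There are universal $\delta_*,c_1>0$ with the following property. Let $\kappa,\lambda>0$ and $N\ge2$, and let $g_0\in H^N_xL^2$ satisfy
\[
n+\kappa wg_0\ge0,\qquad\eta:=q^{-8}(1+\kappa^2)\|g_0\|_2^2\le\delta_* .
\]
Then \eqref{eqg} has exactly one solution $g\in L^\infty_{\rm loc}([0,\infty);H^2_xL^2)$ with datum $g_0$. It is continuous in $H^2_xL^2$, and it satisfies $n+\kappa wg\ge0$ and
\begin{equation}\label{scaledest}
\sup_{t\ge0}\|g\|_N^2+c_1\int_0^\infty\Big(\Lambda^{-2}[g]_N^2+\kappa^{-2}\|\nu^{1/2}g^\perp\|_N^2\Big)\dd t\le6e^{C_N\eta}\|g_0\|_N^2 .
\end{equation}
\end{thm}

Let $m_k=\int|v|^kn^2\dd v$ and $\chi=|v|^2/2-K_A$. Since $K_A=m_4/(2m_2)$, the functions $nv_i$, $n\chi$ and $n|v|^2$ form an orthogonal basis of $n\cI$. We write
\begin{equation}\label{moments}
Pg=n\big(b\cdot v+\vartheta\chi+\varpi|v|^2\big),\qquad U=\cP b,\qquad Y=(U,\vartheta),\qquad g_{\rm inc}=n(U\cdot v+\vartheta\chi).
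\end{equation}

\begin{thm}\label{scaled2}
Fix $\lambda,\kappa_0>0$ and $N\ge2$. Let $(g^\kappa)_{0<\kappa\le\kappa_0}$ be solutions given by Theorem \ref{scaled1}, with data bounded in $H^N_xL^2$. Suppose that $Y^\kappa(0)$ converges in $L^2_x$ as $\kappa\to0$. Then there is a solution $Y^0=(U,\vartheta)\in L^\infty(\R_+;H^N_x)\cap C(\R_+;H^{N-1}_x)$ of
\begin{equation}\label{NSFscaled}
\nabla_x\cdot U=0,\qquad\partial_tU+\cP\nabla_x\cdot(U\otimes U)=d_1\Delta_xU,\qquad\partial_t\vartheta+\nabla_x\cdot(\vartheta U)=d_2\Delta_x\vartheta,
\end{equation}
with $Y^0(0)=\lim Y^\kappa(0)$, such that
\begin{equation}\label{rate}
\sup_{t\ge0}\|Y^\kappa-Y^0\|_{L^2_x}\le C(\lambda,\kappa_0)\big(\kappa^{1/4}+\|Y^\kappa(0)-Y^0(0)\|_{L^2_x}\big).
\end{equation}
Moreover $Y^\kappa\to Y^0$ strongly in $L^\infty_tH^{N-1}_x$ and weakly-$*$ in $L^\infty_tH^N_x$, and $g^\kappa\to n(U\cdot v+\vartheta\chi)$ weakly-$*$ in $L^\infty_tH^N_xL^2$.
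\end{thm}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Under \eqref{change}, $\mathbb P$ becomes $P$, the weight $1+T^{-1/2}|v|$ becomes $\nu$, and $\|g\|_N^2=\gamma\|f\|_N^2$. So the two definitions of $\eta$ agree. The change of time contributes a factor $(zT)^{-1}$ to the time integrals, and
\[
\frac{\Lambda^{-2}}{zT}=\frac{zT^2q^{7/2}}{\gamma^2+\epsilon^2},\qquad\frac{\kappa^{-2}}{zT}=\frac{zT^2}{\epsilon^2}.
\]
Thus Theorem \ref{scaled1} gives Theorem \ref{main1} with $c_*=c_1/3$.

Next, $(\cP u^\epsilon,\theta^\epsilon)(t)=\gamma^{-1}Y^\kappa(t/(zT))$ and $\gamma/(zT)=T^{1/2}$. The coefficient of $\chi$ in $\rho_0+\theta_0(|v|^2/2-K_\lambda)$, expanded in $\chi$ and $|v|^2$, is $(K_\lambda\theta_0-\rho_0)/K_A$. So Theorem \ref{scaled2} with $\kappa_0=1/\gamma$ gives Theorem \ref{main2}, on setting $\rho=-\theta$.
\end{proof}

\section{Analysis of the linear and nonlinear collision operators}\label{operators}

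\subsection{Coercivity estimate}
We start from the coercivity of the classical linearized hard sphere operator, for which see \cite{Mo}. It says that if $\int\nu\mu h^2\dd v<\infty$, then
\begin{equation}\label{classical}
\min_{p\in\cI}\int\nu\mu(h-p)^2\dd v\lesssim\int|v-v_*|\mu\mu_*\rS(h)^2\dd V .
\end{equation}
Since $1\le w\le q^{-1}$, this at once gives $L$ a gap of order $q^2$. Using it at smaller scales as well removes the loss.

\begin{thm}\label{gap}
There is a universal $c_0>0$ such that $\la Lg,g\ra\ge c_0|g^\perp|_{1/2}^2$ for all $\lambda>0$ and $g\in L^2_{1/2}$.
\end{thm}

\begin{proof}
We may take $g$ real. Put $h=g/n$. By \eqref{proj}, it suffices to find $p\in\cI$ with $\int\nu n^2(h-p)^2\dd v\lesssim\la Lg,g\ra$.

Choose $J\ge0$ with $4^{-J-1}<q\le4^{-J}$, and write $E=|v|^2+|v_*|^2$. For $0\le j\le J$, inequality \eqref{classical} applied to $h(2^{-j}\,\cdot)$ provides $p_j\in\cI$ with
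\[
e_j^2:=2^{4j}\int(\nu\mu)(2^jv)\,(h-p_j)^2\dd v\lesssim2^{8j}\int|v-v_*|e^{-4^jE/2}\rS(h)^2\dd V .
\]
All four speeds in a collision are at most $\sqrt E$. Treating $E\le1$ and $E\ge1$ separately and using \eqref{weights}, we get
\[
\sum_{j=0}^J2^{8j}e^{-4^jE/2}\lesssim e^{-E/2}\big(q+\min\{1,E\}\big)^{-4}\lesssim nn_*n'n'_* .
\]
Hence $\sum_je_j^2\lesssim\la Lg,g\ra$ by \eqref{form}.

It remains to replace the $p_j$ by one polynomial. Let $B_j=\{|v|\le2^{-j}\}$. Write $p_i-p_{i-1}=\alpha_i+\beta_i(v)$, with $\alpha_i$ constant and $\beta_i(0)=0$. We have $\|p_i-p_{i-1}\|_{L^2(B_i)}\lesssim4^{-i}(e_i+e_{i-1})$. Rescaling $B_i$ to the unit ball and using the equivalence of norms on $\cI$ gives
\[
|\alpha_i|\lesssim2^{-i/2}(e_i+e_{i-1}),\qquad|\beta_i(v)|\lesssim2^{i/2}(e_i+e_{i-1})|v|\quad\text{on }B_i .
\]
Take $p=p_0+\sum_{i=1}^J\alpha_i$. Then $p_j-p=\sum_{i\le j}\beta_i-\sum_{i>j}\alpha_i$, so
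\[
4^j\|p_j-p\|_{L^2(B_j)}\lesssim2^{j/2}\sup_{B_j}|p_j-p|\lesssim\sum_{i=1}^J2^{-|i-j|/2}(e_i+e_{i-1}).
\]
On $B_0$ we have $\nu n^2\lesssim\sum_{j=0}^J2^{4j}\mathbf 1_{B_j}$ by \eqref{weights}. Young's inequality for sequences therefore yields
\[
\int_{B_0}\nu n^2(h-p)^2\dd v\lesssim\sum_{j=0}^J\Big(e_j^2+2^{4j}\|p_j-p\|^2_{L^2(B_j)}\Big)\lesssim\sum_{j=0}^Je_j^2 .
\]
Outside $B_0$ we have $n^2\lesssim\mu$, so the integral there is at most $Ce_0^2+C(\sum_i|\alpha_i|)^2\lesssim\sum_je_j^2$.
\end{proof}

\subsection{Nonlinear operator estimate}
The next lemma shows that the classical loss term $a\sR(a)$ is the only part of $\sQ$ that loses a velocity weight.

\begin{lem}\label{multi}
We have $|\sR(a)(v)|\lesssim\nu(v)|a|_{-1}$ and
\[
|\sB(a,b)|_0\lesssim|a|_0|b|_0,\qquad|\sT(a,b,c)|_0\lesssim|a|_0|b|_0|c|_0 .
\]
The last two bounds remain true if $|\cdot|_0$ is replaced by $|\cdot|_{-1}$ on the left and in any one factor on the right.
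\end{lem}

\begin{proof}
The first bound follows from $|v-v_*|\le\nu\nu_*$. For the others, let $a,b,c\ge0$. We bound each term with the larger measure $\mathrm d\pi=|v-v_*|\mu_*^{1/4}\dd\sigma\dd v_*$. This also proves the last assertion, because each of $\nu,\nu_*,\nu',\nu'_*$ is at most $\nu\nu_*$, and $\nu_*\mu_*^{1/2}\lesssim\mu_*^{1/4}$.

\emph{Terms with no argument evaluated at $v$.} By the Cauchy-Schwarz inequality in $(\sigma,v_*)$ and the exchange of pre- and post-collisional velocities,
\[
\Big|\int a'b'_*c_*\dd\pi\Big|_0^2\le4\pi\int\mu^{1/4}c^2\dd v\ \int a^2b_*^2\Big(\int_{\mathbb S^2}\mu^{1/4}(v'_*)|v-v_*|^2\dd\sigma\Big)\dd v_*\dd v .
\]
The inner integral is four times the surface integral of $\mu^{1/4}$ over a sphere. It is bounded uniformly, since the part of any sphere inside a unit cube has bounded area. This handles the term of $\sT$ containing $c_*$ and, with $c=1$, the operator $\sB$.

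\emph{Terms with an argument evaluated at $v$.} That argument comes out of the integral, so it suffices to show
\begin{equation}\label{sup}
\sup_v\int a'b'_*\dd\pi\lesssim|a|_0|b|_0,\qquad\sup_v\int b_*(\mu^{1/2}c)'\dd\pi\lesssim|b|_0|c|_0 .
\end{equation}
Fix $v$. In Carleman's representation \cite{Vi}, collisions are parametrized by $v'\in\R^3$ and by $y=v'_*-v$ in the plane $(v'-v)^\perp$. One has $v_*=v'+y$ and
\[
|v-v_*|\dd\sigma\dd v_*=4|v'-v|^{-1}\dd y\dd v'.
\]
With $s=|v'-v|/|v'_*-v|$, this gives
\[
\int s\,(a')^2\dd\pi=4\int a(v')^2\int_{(v'-v)^\perp}\frac{\mu^{1/4}(v'+y)}{|y|}\dd y\dd v'\lesssim|a|_0^2,
\]
because $|y|^{-1}$ is locally integrable in the plane. The symmetry $\sigma\to-\sigma$ gives $\int s^{-1}(b'_*)^2\dd\pi\lesssim|b|_0^2$. Finally $|v'_*-v|\mu'\mu_*^{1/4}=|v'-v_*|\mu'\mu_*^{1/4}\lesssim1$, and so
\[
\int s^{-1}b_*^2\mu'\dd\pi\lesssim\int b_*^2\int_{\mathbb S^2}\frac{|v-v_*|}{|v'-v|}\dd\sigma\dd v_*=8\pi|b|_0^2 .
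\]
Both bounds in \eqref{sup} now follow from the Cauchy-Schwarz inequality with the weights $s$ and $s^{-1}$.
\end{proof}

Apply the lemma to \eqref{expand}. By \eqref{weights}, each argument $wg$ costs a factor $q^{-1}$ and each argument $n$ costs $q^{-1/4}$. Thus
\begin{equation}\label{bounds}
\begin{gathered}
|Lg|_{-1/2}\lesssim q^{-3/2}|g|_{1/2},\qquad|\Gamma_2(g,h)|_{-1/2}\lesssim q^{-9/4}|g|_{1/2}|h|_0,\\
|\Gamma_3(g,h,k)|_{0}\lesssim q^{-3}|g|_{0}|h|_0|k|_0 .
\end{gathered}
\end{equation}
Next, write $a\sR(a)-b\sR(b)=(a-b)\sR(a)+b\sR(a-b)$, and note that $\sR(a)\ge0$ when $a\ge0$. For real $a,b$ with $|a|_0,|b|_0\le K$, the lemma gives
\begin{align}
|\sQ(a)-\sQ(b)|_{-1}&\le C(K)|a-b|_0,\label{lip}\\
\la\sQ(a)-\sQ(b),\nu^{-2}(a-b)\ra&\le C(K)|a-b|_{-1}^2\qquad\text{if }a\ge0 .\label{onesided}
\end{align}

\subsection{Energy estimates}
The function $(\omega_2\min\{1,|\xi|\})^{-1}$ belongs to $L^2(\R^3)$. Hence
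\begin{equation}\label{wiener}
\int|\hat g|_0\dd\xi\lesssim\|g\|_2,\qquad\int|\hat g|_{1/2}\dd\xi\lesssim[g]_2 .
\end{equation}

\begin{lem}\label{product}
Let $N\ge2$, $1\le R\le\infty$ and $\omega=\min\{\omega_N,R\}$. Then
\begin{align*}
\|\Gamma_2(g,h)\|_{\omega,*}&\lesssim q^{-9/4}\big([g]_\omega\|h\|_2+C_N[g]_2\|h\|_\omega\big),\\
\|\Gamma_3(g,h,k)\|_{\omega,*}&\lesssim q^{-3}\Big([g]_\omega\|h\|_2\|k\|_2+C_N[g]_2\big(\|h\|_\omega\|k\|_2+\|h\|_2\|k\|_\omega\big)\Big).
\end{align*}
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{omega}
\omega(\xi+\zeta)\le2\omega(\xi)\min\{1,|\xi|\}+C_N\omega(\zeta).
\end{equation}
Since $|\nabla\log\omega_N(\xi)|\le C_N/(1+|\xi|)$, there is $A_N$ such that $\omega_N(\xi+\zeta)\le2\omega_N(\xi)$ whenever $|\xi|\ge\max\{1,A_N|\zeta|\}$. In the remaining case $|\xi+\zeta|\le1+(A_N+1)|\zeta|$, so $\omega_N(\xi+\zeta)\le C_N\omega_N(\zeta)$. Both inequalities survive truncation at $R$, which proves \eqref{omega}. In particular $\omega(\zeta_1+\zeta_2)\le C_N(\omega(\zeta_1)+\omega(\zeta_2))$.

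By \eqref{bounds} and Minkowski's inequality, the $L^2_{-1/2}$ norms of the Fourier transforms of $\Gamma_2(g,h)$ and $\Gamma_3(g,h,k)$ are bounded by the convolutions
\[
Cq^{-9/4}|\hat g|_{1/2}*|\hat h|_0\qquad\text{and}\qquad Cq^{-3}|\hat g|_{1/2}*|\hat h|_0*|\hat k|_0 .
\]
Apply \eqref{omega} with $\xi$ the frequency of $g$. Then use Young's inequality, placing the factor that carries $\omega$ in $L^2_\xi$ and the others in $L^1_\xi$, and conclude by \eqref{wiener}.
\end{proof}

The coefficient of $[g]_\omega$ does not depend on $N$. This is why smallness will be needed only in $H^2_xL^2$.

\section{A priori estimate and global well-posedness}\label{global}

\subsection{A priori estimate of the linear equation}
We first work at a fixed frequency.

\begin{prop}\label{linear}
Let $\xi\ne0$, $h_0\in L^2$ and $G\in L^2(\R_+;L^2_{-1/2})$, with $PG=0$. The problem
\begin{equation}\label{lineq}
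\kappa\partial_th+iv\cdot\xi\,h+\kappa^{-1}Lh=G,\qquad h(0)=h_0,
\end{equation}
has a unique solution in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);L^2_{1/2})$. With $E(t)=|h_0|_0^2+c_0^{-1}\int_0^t|G|^2_{-1/2}\dd s$, it satisfies
\begin{equation}\label{linest}
|h(t)|_0^2+\frac{c_0}{\kappa^2}\int_0^t|h^\perp|^2_{1/2}\dd s\le E(t),\qquad
\min\{1,|\xi|^2\}\int_0^t|h|^2_{1/2}\dd s\lesssim\Lambda^2E(t).
\end{equation}
\end{prop}

\begin{proof}
Lions' theorem \cite[Chapter 3]{LM} concerns a triple of Hilbert spaces $\mathcal V\subset\mathcal H\subset\mathcal V'$ and a bounded operator $\mathcal A:\mathcal V\to\mathcal V'$ such that $\mathrm{Re}\la\mathcal Ah,h\ra\ge a_1\|h\|_{\mathcal V}^2-a_2\|h\|^2_{\mathcal H}$ with $a_1>0$. For data in $\mathcal H$ and a source in $L^2_t\mathcal V'$, it gives a unique solution of $\partial_th+\mathcal Ah=G$ in $C_t\mathcal H\cap L^2_t\mathcal V$ on bounded intervals, together with the energy identity. It applies here with $\mathcal V=L^2_{1/2}$, by Theorem \ref{gap}, \eqref{proj}, \eqref{bounds} and $|v\cdot\xi|\le\nu|\xi|$. Since $PG=0$,
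\[
\frac{\mathrm d}{\mathrm dt}|h|_0^2+\frac{2c_0}{\kappa^2}|h^\perp|^2_{1/2}\le\frac2\kappa|G|_{-1/2}|h^\perp|_{1/2}\le\frac{c_0}{\kappa^2}|h^\perp|_{1/2}^2+\frac1{c_0}|G|_{-1/2}^2 .
\]
This is the first estimate.

For the second, fix $t$. Let $\tilde h(\tau)=\int_0^te^{-i\tau s}h(s)\dd s$, and define $\tilde G$ in the same way. Write
\[
P\tilde h(\tau)=np\quad(p\in\cI\otimes\mathbb C),\qquad\ell(v)=\kappa\tau+v\cdot\xi,\qquad r=\kappa|\tau|+|\xi| .
\]
Then \eqref{lineq} becomes
\begin{equation}\label{resolvent}
i\ell np=-i\ell\tilde h^\perp-\kappa^{-1}L\tilde h^\perp+\tilde G+\kappa\big(h_0-e^{-i\tau t}h(t)\big).
\end{equation}
A product of nonzero polynomials is nonzero. So $\int|\ell p|^2\mu\dd v$ has a positive minimum on the compact set of pairs $(\ell,p)$ with $r=\|p\|=1$. By homogeneity,
\[
\int|\ell p|^2\mu\dd v\gtrsim r^2\|p\|^2,
\]
and the constant is universal. Pair \eqref{resolvent} with $\varphi=\ell p\mu/n$. Since $\mu/n\le\mu^{1/2}$ and $|\ell|\le r\nu$, we have $|\varphi|_1\lesssim r\|p\|$. We use \eqref{bounds} for $L$, divide by $r^2\|p\|$ and recall that $r\ge|\xi|$. The result is
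\[
\|p\|\lesssim|\tilde h^\perp|_0+\frac1{|\xi|}\Big(\frac{q^{-3/2}}\kappa|\tilde h^\perp|_{1/2}+|\tilde G|_{-1/2}\Big)+\frac\kappa rE(t)^{1/2}.
\]
Square this and integrate in $\tau$. We have $\int_\R\kappa^2r^{-2}\dd\tau=2\kappa/|\xi|\le\kappa^2+|\xi|^{-2}$. Plancherel's theorem, \eqref{weights} and the first estimate therefore give
\[
\int_0^t|Ph|^2_{1/2}\dd s\lesssim q^{-1/2}\int_\R\|p\|^2\dd\tau\lesssim q^{-1/2}\big(\kappa^2+q^{-3}|\xi|^{-2}\big)E(t).
\]
Adding $\int_0^t|h^\perp|^2_{1/2}\dd s\lesssim\kappa^2E(t)$ completes the proof.
\end{proof}

\subsection{Global well-posedness of the BBE equation}

\begin{proof}[Proof of Theorem \ref{scaled1}]
Note that $\eta^{1/2}=q^{-9/4}\Lambda\|g_0\|_2$.

\emph{Existence.} Let $X$ be the Banach space of real $g\in C([0,\infty);H^2_xL^2)$ with finite norm
\[
\|g\|_X=\sup_t\|g\|_2+\Lambda^{-1}\Big(\int_0^\infty[g]_2^2\dd t\Big)^{1/2}.
\]
For $g\in X$, define $\Phi(g)$ by solving \eqref{lineq} at each frequency, with datum $\hat g_0(\xi)$ and source $\widehat{\Gamma(g)}(\cdot,\xi)$. This is allowed by Lemma \ref{product} and $P\Gamma(g)=0$. The solution of \eqref{lineq} depends continuously on $(\xi,h_0,G)$, so the result is measurable in $\xi$. By uniqueness $\Phi(g)$ is real, and by \eqref{linest} and dominated convergence it is continuous in time.

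Integrate \eqref{linest} against $\omega_2^2\dd\xi$ and use Lemma \ref{product} with $\omega=\omega_2$. If $\|g\|_X,\|h\|_X\le r$ and $\kappa r\le q^{3/4}$, we obtain
\[
\|\Phi(0)\|_X\le C_0\|g_0\|_2,\qquad\|\Phi(g)-\Phi(h)\|_X\le C_0q^{-9/4}\Lambda r\|g-h\|_X,
\]
with $C_0$ universal. Choose $r=2C_0\|g_0\|_2$. Then $q^{-9/4}\Lambda r=2C_0\eta^{1/2}$ and $\kappa r\le2C_0q^4\eta^{1/2}$. For small $\delta_*$, the map $\Phi$ therefore sends the closed ball of radius $r$ into itself with Lipschitz constant at most $1/2$. Its fixed point $g$ solves \eqref{eqg}.

\emph{The estimate.} Let $\omega=\min\{\omega_N,R\}$ with $1\le R<\infty$. Since $g\in X$, the function
\[
\mathcal E(t)=\|g_0\|_\omega^2+c_0^{-1}\int_0^t\|\Gamma(g)\|^2_{\omega,*}\dd s
\]
is bounded. Integrating \eqref{linest} against $\omega^2\dd\xi$ shows that, for a universal $c_1$, each of
\begin{equation}\label{three}
\|g(t)\|^2_\omega,\qquad c_1\Lambda^{-2}\int_0^t[g]^2_\omega\dd s,\qquad c_1\kappa^{-2}\int_0^t\|\nu^{1/2}g^\perp\|^2_\omega\dd s
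\end{equation}
is at most $\mathcal E(t)$. Lemma \ref{product} gives $\|\Gamma(g)\|_{\omega,*}\lesssim q^{-9/4}(r[g]_\omega+C_N[g]_2\|g\|_\omega)$. Hence
\[
\mathcal E(t)\le\|g_0\|_N^2+C\eta\,\mathcal E(t)+C_N\int_0^tq^{-9/2}[g]_2^2\,\mathcal E(s)\dd s .
\]
Here $\int_0^\infty q^{-9/2}[g]_2^2\dd s\le q^{-9/2}\Lambda^2r^2\lesssim\eta$. We require $C\delta_*\le1/2$, a condition that does not involve $N$. Gr\"onwall's lemma gives $\mathcal E(t)\le2e^{C_N\eta}\|g_0\|_N^2$. Adding the bounds for \eqref{three} and letting $R\to\infty$ proves \eqref{scaledest}.

\emph{Nonnegativity and uniqueness.} Let $\tilde g$ be any solution in $L^\infty([0,t_1];H^2_xL^2)$ with datum $g_0$. Put $a=n+\kappa wg$ and $b=n+\kappa w\tilde g$. By Sobolev's embedding, $|a|_0$ and $|b|_0$ are bounded by some $K$ on $[0,t_1]\times\R^3$. By \eqref{eqa}, \eqref{lip} and $\sQ(n)=0$, the functions $a-n$ and $b-n$ are Lipschitz in time with values in $L^2_xL^2_{-1}$. This justifies the two energy identities below, in which the transport terms integrate to zero.

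Write $a=a_+-a_-$ with $a_\pm=\max\{\pm a,0\}$, and note that $a_-\le|a-n|\in L^2_{x,v}$. Every negative term of $\sQ(a_+)$ contains the factor $a_+(v)$. So $\sQ(a_+)\ge0$ wherever $a_->0$, and \eqref{onesided} gives
\[
\frac{\kappa^2}2\frac{\mathrm d}{\mathrm dt}\int|a_-|^2_{-1}\dd x=-\int\la\sQ(a),\nu^{-2}a_-\ra\dd x\le\int\la\sQ(a_+)-\sQ(a),\nu^{-2}(a_+-a)\ra\dd x\le C(K)\int|a_-|^2_{-1}\dd x .
\]
Since $a_-(0)=0$, we conclude that $a\ge0$. Now \eqref{onesided} applies to the pair $(a,b)$:
\[
\frac{\kappa^2}2\frac{\mathrm d}{\mathrm dt}\int|a-b|^2_{-1}\dd x\le C(K)\int|a-b|^2_{-1}\dd x .
\]
Therefore $b=a$.
\end{proof}

\section{Hydrodynamic limit}\label{limit}

In this section constants may depend on $\lambda$ and $\kappa_0$. We use the notation \eqref{moments} and mostly drop the superscript $\kappa$. By \eqref{scaledest},
\begin{equation}\label{uniform}
\sup_t\|g\|_2^2+\int_0^\infty\Big([g]_2^2+\kappa^{-2}\|\nu^{1/2}g^\perp\|_2^2\Big)\dd t\lesssim1 .
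\end{equation}
Since $|\hat Y|\lesssim|\hat g|_0$, it follows from \eqref{wiener} that $|g|_0$ and $Y$ are bounded in $L^\infty_t(L^2_x\cap L^\infty_x)$ and in $L^2_tL^\infty_x$. They are therefore bounded in $L^4_{t,x}$.

We first show that the acoustic part of $g$ is small.

\begin{lem}\label{acoustic}
$\|Pg-g_{\rm inc}\|_{L^4(\R_+\times\R^3;L^2_{1/2})}\lesssim\kappa^{1/4}$.
\end{lem}

\begin{proof}
Let $c=(m_4/(3m_2))^{1/2}$. Pairing \eqref{eqg} with $nv$ and $n|v|^2$ gives
\[
\partial_tb+\frac{3c^2}\kappa\nabla_x\varpi=-\frac3{m_2\kappa}\nabla_x\cdot\la g^\perp,nv\otimes v\ra,\qquad
\partial_t\varpi+\frac1{3\kappa}\nabla_x\cdot b=-\frac1{m_4\kappa}\nabla_x\cdot\la g^\perp,n|v|^2v\ra .
\]
With $|D|=(-\Delta_x)^{1/2}$, the function $Z=|D|^{-1}\nabla_x\cdot b+3ic\varpi$ thus solves
\[
\partial_tZ+ic\kappa^{-1}|D|Z=H,\qquad\|H\|_{L^2_tH^1_x}\lesssim1,
\]
by \eqref{uniform}. Strichartz's inequality \cite{St} states that $\|e^{-it|D|}\phi\|_{L^4(\R\times\R^3)}\lesssim\|\phi\|_{\dot H^{1/2}}$. Let $I=[k,k+1]$ with $k\ge0$ an integer. Rescaling time and using Duhamel's formula from any $t_0\in I$, we get
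\[
\|Z\|_{L^4(I\times\R^3)}\lesssim\kappa^{1/4}\big(\|Z(t_0)\|_{\dot H^{1/2}}+\|H\|_{L^2(I;H^1_x)}\big).
\]
Take fourth powers, average over $t_0\in I$ and sum over $k$. Since
\[
\|Z\|^4_{\dot H^{1/2}}\le\|Z\|_{L^2_x}^2\|\nabla_xZ\|^2_{L^2_x}\lesssim[g]_2^2,
\]
we obtain $\|Z\|^4_{L^4_{t,x}}\lesssim\kappa$. Finally $3c\varpi=\mathrm{Im}\,Z$ and $b-U=-\nabla_x|D|^{-1}\mathrm{Re}\,Z$, and the Riesz transforms are bounded on $L^4$.
\end{proof}

The components of $A=n\chi v$ and $B=n(v\otimes v-\frac13|v|^2I_3)$ are orthogonal to $n\cI$. By Theorem \ref{gap} and the Lax-Milgram lemma, there are unique $\tilde A,\tilde B\in L^2_{1/2}$, orthogonal to $n\cI$, with $L\tilde A=A$ and $L\tilde B=B$. Since $L$ commutes with $O(3)$, they transform under $O(3)$ as $A$ and $B$ do. In particular $\tilde A$ is odd, while $\tilde B$ is even, symmetric and traceless.

We now add a multiple of $nv$ to $\tilde A$ so that $\la n|v|^2v_1,\tilde A_1\ra=0$. This keeps its symmetries and the equation $L\tilde A=A$, and it will remove $\varpi$ from the heat flux. Set $m_\chi=|n\chi|_0^2$ and
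\begin{equation}\label{coeff}
d_1=\frac3{m_2}\la B_{12},\tilde B_{12}\ra>0,\qquad d_2=\frac1{m_\chi}\la A_1,\tilde A_1\ra>0 .
\end{equation}
The added multiple of $nv$ does not change $d_2$.

\begin{lem}\label{flux}
We have
\begin{align*}
\la v\cdot\nabla_xPg,\tilde A\ra&=m_\chi d_2\nabla_x\vartheta,&
\la v\cdot\nabla_xPg,\tilde B\ra&=\tfrac{m_2}3d_1\big(\nabla_xb+(\nabla_xb)^{\mathsf t}-\tfrac23(\nabla_x\cdot b)I_3\big),\\
\la\Gamma_2(g_{\rm inc},g_{\rm inc}),\tilde A\ra&=m_\chi\vartheta U,&
\la\Gamma_2(g_{\rm inc},g_{\rm inc}),\tilde B\ra&=\tfrac{m_2}3\big(U\otimes U-\tfrac13|U|^2I_3\big).
\end{align*}
\end{lem}

\begin{proof}
By parity, only $\vartheta$ and $\varpi$ enter the first bracket, and only $b$ enters the second. For radial $\phi$, the matrix $\la\phi v_j,\tilde A_i\ra$ is a multiple of the identity. With the normalization of $\tilde A$, this gives the first formula. The tensor $\la nv_kv_l,\tilde B_{ij}\ra$ is isotropic, and it is symmetric and traceless in $(i,j)$. It therefore equals $\la B_{12},\tilde B_{12}\ra(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\frac23\delta_{ij}\delta_{kl})$, which gives the second.

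Let $p\in\cI$. For small $s$, the density $(e^{\lambda+|v|^2/2-sp}-1)^{-1}$ is an equilibrium. It equals $M+zng_s$, where $g_s=snp+\frac12s^2n(1+2M)p^2+O(s^3)$ in $L^2_{1/2}$. The terms of order $s^2$ in \eqref{expand} yield
\begin{equation}\label{second}
\Gamma_2(np,np)=\tfrac12L\big(n(1+2M)p^2\big).
\end{equation}
Take $p=U\cdot v+\vartheta\chi$, move $L$ onto $\tilde A$ or $\tilde B$, and discard the terms whose spherical means vanish. Then integrate by parts, using $(1+2M)n^2v=-\nabla_v(n^2)$. We obtain
\begin{align*}
\la\Gamma_2(np,np),\tilde A\ra&=\vartheta\int(1+2M)n^2(U\cdot v)\chi^2v\dd v=\vartheta U\int n^2\big(\chi^2+\tfrac23\chi|v|^2\big)\dd v=m_\chi\vartheta U,\\
\la\Gamma_2(np,np),\tilde B\ra&=\tfrac12\int n^2\,U\cdot\nabla_v\big[(U\cdot v)(v\otimes v-\tfrac13|v|^2I_3)\big]\dd v=\tfrac{m_2}3\big(U\otimes U-\tfrac13|U|^2I_3\big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{scaled2}]
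By \eqref{bounds} and \eqref{proj}, at each $(t,x)$,
\[
|\Gamma(g)-\Gamma_2(g_{\rm inc},g_{\rm inc})|_{-1/2}\lesssim\kappa|g|_0^3+|g|_0|g^\perp|_{1/2}+(|g|_0+|Y|)\,|Pg-g_{\rm inc}|_{1/2}.
\]
Also $|v\cdot\nabla_xg^\perp|_{-1/2}\le|\nabla_xg^\perp|_{1/2}$. So \eqref{uniform} and Lemma \ref{acoustic} allow us to write \eqref{eqg} as
\begin{equation}\label{closure}
\kappa^{-1}Lg=\Gamma_2(g_{\rm inc},g_{\rm inc})-v\cdot\nabla_xPg-\kappa\partial_tg+\mathcal R,\qquad\|\mathcal R\|_{L^2_{t,x}L^2_{-1/2}}\lesssim\kappa^{1/4}.
\end{equation}
Pair \eqref{eqg} with $nv$ and $n\chi$. Since $\cP$ annihilates gradients and $L$ is symmetric,
\[
\tfrac{m_2}3\partial_tU+\cP\nabla_x\cdot\la\kappa^{-1}Lg,\tilde B\ra=0,\qquad m_\chi\partial_t\vartheta+\nabla_x\cdot\la\kappa^{-1}Lg,\tilde A\ra=0 .
\]
Insert \eqref{closure} and apply Lemma \ref{flux}. To absorb the term $\kappa\partial_tg$, put $W=Y-\kappa y$, where
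\[
y=\Big(\frac3{m_2}\cP\nabla_x\cdot\la g,\tilde B\ra,\ \frac1{m_\chi}\nabla_x\cdot\la g,\tilde A\ra\Big),\qquad\|y\|_{L^\infty_tL^2_x}+\|\nabla_xy\|_{L^2_{t,x}}\lesssim1 .
\]
Let $\mathsf d=\mathrm{diag}(d_1,d_1,d_1,d_2)$, and let $\cP$ act on the first three components only. We arrive at
\begin{equation}\label{approx}
\partial_tW-\mathsf d\Delta_xW+\cP\nabla_x\cdot(Y\otimes U)=\cP\nabla_x\cdot\mathsf r,\qquad\|\mathsf r\|_{L^2_{t,x}}\lesssim\kappa^{1/4}.
\end{equation}

Take two parameters $\kappa'\le\kappa$, and mark the quantities belonging to $\kappa'$ with a prime. The function $k(t)=\|Y\|_{L^\infty_x}+\|Y'\|_{L^\infty_x}$ is bounded in $L^2(\R_+)$, and
\[
\|Y\otimes U-Y'\otimes U'\|_{L^2_x}\lesssim k(t)\big(\|W-W'\|_{L^2_x}+\kappa\big).
\]
Pair the difference of the two equations \eqref{approx} with $W-W'$, and absorb $\nabla_x(W-W')$ in the diffusion term:
\[
\frac{\mathrm d}{\mathrm dt}\|W-W'\|^2_{L^2_x}\lesssim k(t)^2\big(\|W-W'\|^2_{L^2_x}+\kappa^2\big)+\|\mathsf r-\mathsf r'\|_{L^2_x}^2 .
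\]
Gr\"onwall's lemma gives
\[
\sup_{t\ge0}\|Y-Y'\|_{L^2_x}\lesssim\kappa^{1/4}+\|Y(0)-Y'(0)\|_{L^2_x}.
\]
Thus $Y^\kappa$ converges in $L^2_x$, uniformly for $t\ge0$, to a continuous limit $Y^0$ that satisfies \eqref{rate}. Passing to the limit in \eqref{approx} gives \eqref{NSFscaled}.

By \eqref{scaledest}, $g^\kappa$ is bounded in $L^\infty_tH^N_xL^2$. Hence $Y^\kappa\to Y^0$ weakly-$*$ in $L^\infty_tH^N_x$ and, by interpolation, strongly in $L^\infty_tH^{N-1}_x$. Finally $g^\kappa-g_{\rm inc}^\kappa\to0$ in distributions, by \eqref{uniform} and Lemma \ref{acoustic}. This identifies the weak-$*$ limit of $g^\kappa$.
\end{proof}

\end{document}
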